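\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NPP}{\mathcal{NPP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\mom}[2]{\langle #1,#2\rangle}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[A Short Proof for Correlated Band and Block Matrices]
{A Short Proof of the Limit Laws for Random Band and Block Matrices with Correlated Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

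\begin{abstract}
In this paper, we give one short proof of both main theorems of Catalano, Fleermann and Kirsch: the semicircle law for band matrices with \emph{approximately uncorrelated} entries, and the limit law for weighted \emph{SSB-HKW correlated} matrices. We regard classes of strongly correlated entries as colors. After a negligible set of entries is deleted, the coloring is proper, and a single counting lemma yields convergence in probability as well as almost sure convergence. The proof shows that one of the three conditions of Schenker and Schulz-Baldes can be dropped. We also show that a summability assumption, used in the original proof of the second theorem but missing from its statement, cannot be dropped.
\end{abstract}
\keywords{random band matrices, correlated entries, semicircle law, proper edge coloring}
\subjclass[2020]{60B20}
\maketitle

\section{Introduction}

The subject of this paper is the limiting spectrum of symmetric random matrices with two kinds of dependence. Schenker and Schulz-Baldes \cite{SSB} divided the entries into independent classes and allowed any dependence inside a class. Hochst\"attler, Kirsch and Warzel \cite{HKW} allowed weak correlations between all entries, and band matrices of their type were studied in \cite{FKK}. Building on these works and on \cite{Cat}, Catalano, Fleermann and Kirsch proved two theorems. The first \cite[Theorem 1]{CFK} is a semicircle law for band matrices with weak correlations. The second \cite[Theorem 16]{CFK} admits both kinds of dependence together with a weight function. The two proofs are separate. The first rests on counting estimates from \cite{Fle} and on an expansion of high central moments. The second distinguishes a number of types of partitions and of ``square partitions'', and takes its estimates for pair partitions from \cite{SSB}.

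We obtain both theorems from one argument. Call the classes \emph{colors}. Before expanding any trace, we delete each entry whose color is too frequent or is repeated in its row or column. This does not change the limit. What remains is a properly edge-colored graph, in which a step of a walk is determined by its starting point and its color. One elementary count (Lemma~\ref{lem:count}) then covers all error terms, including their high moments. Crossing partitions and reductions of partitions do not appear. Apart from elementary probability, we use only three textbook facts, stated in the appendix. We never need the assumption that a color occurs boundedly often in each row, on which the counting in \cite{SSB} and in the second part of \cite{CFK} is based.

Several ingredients come from earlier work. Charging one free index to each new color, and looking at a closest pair of equally colored edges, are ideas of \cite{SSB}; see the proof of their Lemma~2. Splitting the trace into pieces and estimating each piece by a moment of suitable order is the strategy of \cite{CFK}. Our characterization of the semicircle law also follows \cite{CFK}, and the criterion goes back to \cite{MPK}. Limiting moments are described by tree densities in \cite{Zhu} for independent entries. In \cite{SvW} this is extended to approximately uncorrelated entries, with convergence in probability. Gaussian matrices in which each variable occurs at most once per row are among the examples of \cite{BBvH}, and concentration results for independent classes are given in \cite{Pol}. Deleting entries by the Hoffman-Wielandt inequality is a standard device. What we add is its use to make the coloring proper, and the single count that this permits.

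In Section~\ref{sec:band} we prove a general limit law, Theorem~\ref{thm:general}, and deduce the first theorem of \cite{CFK}, which is Theorem~\ref{thm:band} here. In Section~\ref{sec:weighted} we deduce the second, which is Theorem~\ref{thm:weighted}. Its printed almost sure statement lacks a hypothesis that the proof in \cite{CFK} uses, and is false without it; see Remark~\ref{rem:statement}.

\section{Band Matrices and Colored Graphs}
\label{sec:band}

\subsection{Setup and Results}
Write $[n]=\{1,\ldots,n\}$ and $\mom{\nu}{f}=\int f\de\nu$. The empirical spectral distribution (ESD) of a symmetric $n\times n$ matrix gives mass $1/n$ to each eigenvalue. Random probability measures $\sigma_n$ converge weakly to $\mu$ in probability, or almost surely, if the bounded Lipschitz distance $\dBL(\sigma_n,\mu)$ tends to zero in that sense. The \emph{semicircle law} holds if the ESDs converge to the distribution with density $\frac{1}{2\pi}\sqrt{4-x^2}$ on $[-2,2]$.

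For each $n$, let $a_n$ be a real symmetric random $n\times n$ matrix, and let $\sim$ be an equivalence relation on $[n]^2$ with $(i,j)\sim(j,i)$. Its classes are called \emph{colors}. We assume throughout that there are constants $C(k)$, and sequences $C_n^{(k)}$ tending to zero as $n\to\infty$, such that for all $P_1,\ldots,P_k\in[n]^2$, repetitions allowed,
\begin{align}
|\E\, a_n(P_1)\cdots a_n(P_k)|&\leq C(k)\,n^{-s/2}
&&\text{if $s$ colors occur exactly once,}\tag{A1}\label{A1}\\
|\E\, a_n(P_1)^2\cdots a_n(P_k)^2-1|&\leq C_n^{(k)}
&&\text{if all $k$ colors are different.}\tag{A2}\label{A2}
\end{align}
For almost sure results we also require
\begin{equation}
\sum_n C_n^{(k)}<\infty\qquad\text{for all }k\in\N.\tag{S}\label{S}
\end{equation}
If the colors are the sets $\{(i,j),(j,i)\}$, then \eqref{A1} and \eqref{A2} are the conditions (AU1) and (AU2) of \cite{CFK}, and $(a_n)_n$ is called \emph{approximately uncorrelated}.

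Let $b_n$ be $n$ or an odd number in $[n-1]$. The \emph{periodic band} of width $b_n$ is $[n]^2$ in the first case. In the second case it consists of all $(i,j)$ with $\min(|i-j|,n-|i-j|)\leq(b_n-1)/2$.

\begin{theorem}[{\cite[Theorem 1]{CFK}}]
\label{thm:band}
Let $(a_n)_n$ be approximately uncorrelated and $b_n\to\infty$. Let $X_n$ equal $a_n/\sqrt{b_n}$ on the periodic band of width $b_n$ and zero elsewhere. Then $(X_n)_n$ obeys the semicircle law
\begin{enumerate}[i)]
\item in probability,
\item almost surely, if \eqref{S} holds and $\sum_n b_n^{-p}<\infty$ for some $p\in\N$.
\end{enumerate}
\end{theorem}

For the general result, let $b_n\in[n]$ be arbitrary. Let $w_n$ be a deterministic real symmetric matrix with at most $b_n$ non-zero entries per row, all bounded in absolute value by a constant $W$. Set
\begin{equation}
\label{eq:X}
X_n=\frac{1}{\sqrt{b_n}}\,[w_n(i,j)a_n(i,j)]_{i,j\in[n]}.
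\end{equation}
An edge $\{i,j\}$ of a graph on $[n]$ is given the color of $(i,j)$.

\begin{definition}
Let $1/b_n\leq\eps_n\to0$. An \emph{$(\eps_n)$-pruning} is a sequence of simple graphs $G_n$ on $[n]$, with edges in the support of $w_n$, such that:
\begin{enumerate}[(P1)]
\item all but $O(\eps_n n b_n)$ pairs in the support of $w_n$ are edges of $G_n$,
\item different edges of $G_n$ with a common endpoint have different colors,
\item each color is carried by at most $\eps_n b_n$ edges of $G_n$.
\end{enumerate}
\end{definition}

Let $\NPP(k)$ be the set of non-crossing pair partitions of $[k]$, which is empty for odd $k$. Each $\pi\in\NPP(k)$ encodes a closed walk around a tree $T_\pi=(V_\pi,E_\pi)$ with $k/2$ edges (Lemma~\ref{lem:trees}). For maps $f:V_\pi\to[n]$ we put
\[
w_n(f)=\prod_{\{u,v\}\in E_\pi}w_n(f(u),f(v))^2,
\qquad
J_n(\pi)=\frac{1}{nb_n^{k/2}}\sum_{f:V_\pi\to[n]}w_n(f).
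\]
Summing over one leaf at a time shows that $0\leq J_n(\pi)\leq W^k$.

\begin{theorem}
\label{thm:general}
Let $\sigma_n$ be the ESD of the matrix \eqref{eq:X}. Suppose that an $(\eps_n)$-pruning exists and that $J_n(\pi)$ has a limit $J(\pi)$ for every $\pi$. Then exactly one probability measure $\mu$ has the moments $\mom{\mu}{x^k}=\sum_{\pi\in\NPP(k)}J(\pi)$. It is symmetric and supported in $[-2W,2W]$, and $\sigma_n\to\mu$ weakly
\begin{enumerate}[i)]
\item in probability,
\item almost surely, if \eqref{S} holds and $\sum_n\eps_n^p<\infty$ for some $p\in\N$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:general}}
We write $b$, $\eps$, $G$ for $b_n$, $\eps_n$, $G_n$. Constants in $O(\cdot)$ may depend on the orders of the moments involved, but never on $n$.

\subsubsection{The counting lemma}
A \emph{colored graph} $H$ is a finite connected simple graph whose edges are partitioned into $r\geq1$ classes, again called colors. It is \emph{rainbow} if no two edges have the same color. A \emph{copy} of $H$ is an injective map $f$ from its vertices to $[n]$ which takes edges to edges of $G$, such that two edges have the same color if and only if their images do. We write $c(f)$ for the set of the $r$ colors of the image edges.

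\begin{lemma}
\label{lem:count}
Let $H$ be a colored graph with $r$ colors.
\begin{enumerate}[a)]
\item There are at most $nb^r$ copies of $H$.
\item If the images of $\ell\geq1$ colors are prescribed, there are at most $2\eps b\cdot b^{r-\ell}$ copies.
\item Unless $H$ is a rainbow tree, there are at most $2\eps nb^r$ copies.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices as $v_0,v_1,\ldots$ so that each $v_i$ with $i\geq1$ is joined to an earlier vertex by a designated edge $e_i$. Any path in $H$ can serve as the beginning of the list. We choose $f(v_0),f(v_1),\ldots$ in turn. If the color of $f(e_i)$ is already known, (P2) leaves at most one choice for $f(v_i)$. Otherwise there are at most $b$ choices, after which this color is known. Thus each color costs a factor $b$ at most once.

With $n$ choices for $f(v_0)$, this gives a). For b), let $v_0$ be an endpoint of an edge of prescribed color. Then (P3) leaves at most $2\eps b$ choices for $f(v_0)$, and only $r-\ell$ colors are unknown.

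For c), suppose first that $H$ is rainbow but not a tree. The designated edges form a spanning tree and hence miss a color. So there are at most $nb^{r-1}\leq\eps nb^r$ copies.

If $H$ is not rainbow, take two edges $e\neq e'$ of the same color whose distance $h$ is minimal among all such pairs. If $h=0$, that is, if they share an endpoint, there is no copy by (P2). Otherwise let $v_1,\ldots,v_{h+1}$ be a shortest path from $e=\{v_0,v_1\}$ to $e'$, and begin the list with the path $v_0,\ldots,v_{h+1}$. Its edges have mutual distances less than $h$, so their colors are different. The count in a) therefore spends a factor $b$ on $f(v_{h+1})$. But this vertex lies on $f(e')$, which has the already known color of $f(e)$. By (P3), that factor may be replaced by $2\eps b$.
\end{proof}

\subsubsection{Passing to the pruned matrix}
Call random variables $R_n$ \emph{negligible} if they tend to zero in probability, and almost surely under the assumptions of ii). By Markov's inequality and the Borel-Cantelli lemma, either of the following conditions suffices:
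\begin{align}
\E R_n^z&=O(\eps_n^z)\quad\text{for every even }z,\label{eq:N1}\\
\E R_n^2&=O\big(C_n^{(r)}+C_n^{(2r)}+\eps_n/n\big)\quad\text{for some }r.\label{eq:N2}
\end{align}
Indeed, in ii) we may take $p$ even, and then $\sum_n\eps_n/n<\infty$ by H\"older's inequality.

Let $Y=Y_n$ agree with $X_n$ on the edges of $G$ and vanish elsewhere, and let $\tau_n$ be its ESD. By Lemma~\ref{lem:HW} and (P1),
\[
\dBL(\sigma_n,\tau_n)^2\leq\frac1n\tr(X_n-Y)^2\leq\frac{W^2}{nb}\sum_{P\in D}a_n(P)^2
\]
for a deterministic set $D$ of $O(\eps nb)$ pairs. By \eqref{A1}, the right-hand side satisfies \eqref{eq:N1}. So it is enough to treat $\tau_n$.

Suppose that the edges $e_1,\ldots,e_m$ of $G$, repetitions allowed, have $\rho$ colors, of which $s$ occur exactly once. Then $m+s\geq2\rho$, so \eqref{A1} and $b\leq n$ give
\begin{equation}
\label{eq:M}
|\E\, Y(e_1)\cdots Y(e_m)|\leq W^mC(m)\,b^{-(m+s)/2}=O\big(b^{-\max(\rho,\,m/2)}\big).
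\end{equation}

\subsubsection{Convergence of moments}
Fix $k$. The trace of $Y^k$ is a sum over the closed walks of length $k$ in $G$. Define a \emph{shape} to be a colored graph $H$ together with a closed walk of length $k$ that uses all its edges, up to renaming vertices and colors. There are finitely many shapes. Each closed walk of length $k$ in $G$ is the image of exactly one shape under exactly one copy. Hence $\mom{\tau_n}{x^k}$ is the sum, over all shapes, of
\[
Z=\frac1n\sum_{f\text{ copy of }H}Y(f),
\]
where $Y(f)$ is the product of the $k$ entries of $Y$ along the image of the walk. We fix a shape with $r$ colors and an even number $z$.

\medskip
\noindent\underline{Case 1: $H$ is not a rainbow tree.}\newline
We claim that, uniformly over all sets $S$ of at most $zk$ colors,
\begin{equation}
\label{eq:onestep}
\sum_{f\text{ copy of }H}b^{-\#(c(f)\setminus S)}=O(\eps n).
\end{equation}
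The copies with no color in $S$ contribute at most $2\eps n$, by Lemma~\ref{lem:count}~c). For the copies with exactly $\ell\geq1$ colors in $S$, there are $O(1)$ ways to specify these colors of $H$ and their images. Each specification contributes at most $2\eps b\leq2\eps n$, by Lemma~\ref{lem:count}~b). This proves \eqref{eq:onestep}.

Now \eqref{eq:M} gives
\[
\E Z^z\leq\frac{O(1)}{n^z}\sum_{f_1,\ldots,f_z}b^{-\#(c(f_1)\cup\cdots\cup c(f_z))}=O(\eps^z).
\]
In the last step we sum over $f_z,f_{z-1},\ldots,f_1$ in this order, and apply \eqref{eq:onestep} to $f_i$ with $S=\bigcup_{j<i}c(f_j)$. Thus $Z$ is negligible.

\medskip
\noindent\underline{Case 2: $H$ is a rainbow tree and $r\neq k/2$.}\newline
A closed walk uses each edge of a tree an even number of times. So $k$ is even and $r\leq k/2-1$. By Lemma~\ref{lem:count}~a) and \eqref{eq:M}, we have $\E Z^z=O(b^{z(r-k/2)})=O(b^{-z})=O(\eps^z)$. Again $Z$ is negligible.

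\medskip
\noindent\underline{Case 3: $H$ is a rainbow tree and $r=k/2$.}\newline
Each edge is now used exactly twice. By Lemma~\ref{lem:trees}, there is one such shape for each $\pi\in\NPP(k)$, with $H=T_\pi$. Writing $A(f)=\prod_{\{u,v\}\in E_\pi}a_n(f(u),f(v))^2$, we have
\begin{equation}
\label{eq:tree}
Z-J_n(\pi)=\frac{1}{nb^r}\sum_{f\text{ copy}}w_n(f)\big(A(f)-1\big)-\frac{1}{nb^r}\sum_{f\text{ not a copy}}w_n(f).
\end{equation}

Consider a map $f$ in the second sum with $w_n(f)\neq0$. It may send some edge to a pair that is not an edge of $G$. Choosing this pair first, we see from (P1) that there are $O(\eps nb\cdot b^{r-1})$ such maps. Otherwise, when the images of the vertices are chosen in turn, some step repeats an earlier vertex or an earlier color. By (P2) that step has $O(1)$ choices, so there are $O(nb^{r-1})$ such maps. Hence the second term in \eqref{eq:tree} is $O(\eps)$.

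For the first term we compute the second moment. If the copies $f$ and $g$ share no color, then by \eqref{A2},
\[
\big|\E\,(A(f)-1)(A(g)-1)\big|\leq C_n^{(2r)}+2C_n^{(r)}.
\]
There are at most $(nb^r)^2$ such pairs. By Lemma~\ref{lem:count}~a) and b), there are $O(nb^r\cdot\eps b^r)$ pairs that share a color, and for these the expectation is $O(1)$ by \eqref{A1}. So the first term satisfies \eqref{eq:N2}, and $Z-J_n(\pi)$ is negligible.

\medskip
Together, the three cases show that $\mom{\tau_n}{x^k}-m_k$ is negligible, where
\[
m_k=\sum_{\pi\in\NPP(k)}J(\pi)\in[0,(2W)^k].
\]
Lemma~\ref{lem:moments} gives the existence, uniqueness and support of $\mu$, and both modes of convergence. The odd moments vanish, so $\mu$ and its reflection have the same moments and therefore coincide.\qed

\subsection{Proof of Theorem~\ref{thm:band}}
Let $w_n$ be the indicator of the band. Every row sums to $b_n$, so summing over one leaf at a time gives $J_n(\pi)=1$. Removing the $n$ diagonal pairs from the band yields a pruning with $\eps_n=1/b_n$, because no two edges have the same color. Theorem~\ref{thm:general} applies, and the moments $\#\NPP(k)$ of its limit are those of the semicircle distribution.\qed

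\section{Weighted SSB-HKW Correlated Ensembles}
\label{sec:weighted}

\subsection{Setup and Results}
We keep \eqref{A1} and \eqref{A2}. With all indices ranging over $[n]$, put
\begin{align*}
N_1&=\max_p\#\{(q,r,s)\mid(p,q)\sim(r,s)\},\\
N_2&=\max_{p,q,r}\#\{s\mid(p,q)\sim(r,s)\},\\
N_3&=\#\{(p,q,r)\mid(p,q)\sim(q,r),\ r\neq p\}.
\end{align*}
In \cite{CFK}, $(a_n)_n$ is called \emph{SSB-HKW correlated} if it also satisfies the conditions of \cite{SSB}:
\[
(E1)\ \ N_1=o(n^2),\qquad(E2)\ \ N_2=O(1),\qquad(E3)\ \ N_3=o(n^2).
\]
Conditions $(E1')$ and $(E3')$ ask for $O(n^{2-\delta})$, with some $\delta>0$, in place of $o(n^2)$.

Let $w:[0,1]\to\R$ be Riemann integrable, and hence bounded. We consider
\begin{equation}
\label{eq:Xw}
X_n=\frac{1}{\sqrt n}\,\big[w(|i-j|/n)\,a_n(i,j)\big]_{i,j\in[n]}.
\end{equation}
Define $\varphi(x)=\int_0^1w^2(|x-y|)\de y$ and $\varphi_0=\int_0^1\varphi(x)\de x$. For $\pi\in\NPP(k)$, let
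\begin{equation}
\label{eq:Jw}
J_w(\pi)=\int_{[0,1]^{V_\pi}}\prod_{\{u,v\}\in E_\pi}w^2(|x_u-x_v|)\de x.
\end{equation}
These numbers can be computed recursively. A block $\{m,m+1\}$ of $\pi$ corresponds to a step from some vertex $u$ to a leaf and back. Deleting the block gives a partition $\tilde\pi$, whose tree is $T_\pi$ without that leaf. Integrating over the variable of the leaf first, we obtain the recursion of \cite[Lemma 24]{CFK},
\[
J_w(\pi)=\int_0^1\varphi(x_u)\,J_w(\tilde\pi\,|\,x_u)\de x_u.
\]
Here $J_w(\tilde\pi\,|\,x_u)$ is the integral \eqref{eq:Jw} for $\tilde\pi$ with $x_u$ held fixed, and equals $1$ if $\tilde\pi$ is empty.

\begin{theorem}[{\cite[Theorem 16]{CFK}, without $(E2)$}]
\label{thm:weighted}
Assume \eqref{A1}, \eqref{A2}, $(E1)$ and $(E3)$. Then the ESDs of the matrices \eqref{eq:Xw} converge weakly in probability to the only probability measure $\mu$ with
\[
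\mom{\mu}{x^k}=\sum_{\pi\in\NPP(k)}J_w(\pi)\qquad\text{for all }k\in\N.
\]
This measure is symmetric, has compact support, and has variance
\[
\varphi_0=2\int_0^1(1-x)w^2(x)\de x,
\]
which vanishes exactly when $w=0$ almost everywhere. For $\varphi_0>0$, the following are equivalent:
\begin{enumerate}[a)]
\item $(X_n/\sqrt{\varphi_0})_n$ obeys the semicircle law in probability.
\item $\varphi$ is constant, that is, $\varphi\equiv\varphi_0$.
\item $\varphi\equiv\int_0^1w^2(x)\de x$.
\item $w^2(x)=w^2(1-x)$ for almost all $x\in[0,1]$.
\end{enumerate}
Under $(E1')$, $(E3')$ and \eqref{S}, ``in probability'' may be replaced by ``almost surely'' in both places.
\end{theorem}

\begin{remark}
\label{rem:statement}
Our formulation differs from the printed one in three further points. In each of them we follow what the proof in \cite{CFK} uses.
\begin{enumerate}[i)]
\item The argument of $w$ in \eqref{eq:Xw} is divided by $n$.
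\item In \eqref{A1}, an entry earns a factor $n^{-1/2}$ only if no other factor has its color. This is implied by the printed (A1). Read literally, the printed condition would also apply to $a_n(p,q)a_n(q,p)$ and contradict \eqref{A2}.
\item Condition \eqref{S} is assumed in \cite[Theorem 23]{CFK}, from which the almost sure part of their Theorem~16 is derived, but it is not repeated in that theorem. Section~\ref{sec:counter} shows that it cannot be left out.
\end{enumerate}
\end{remark}

\subsection{Examples}
Both examples have $w=1$. In both, $s_n$ denotes the matrix obtained by assigning one uniform random sign to each color, independently. It satisfies \eqref{A1} and \eqref{A2} with $C(k)=1$ and $C_n^{(k)}=0$.

\subsubsection{Failure of almost sure convergence without \eqref{S}}
\label{sec:counter}
Take the colors $\{(i,j),(j,i)\}$, so that $(E1')$, $(E2)$ and $(E3')$ hold. Let $a_n=\xi_ns_n$, where the $\xi_n\in\{0,1\}$ are independent of each other and of the signs, and $\Prob(\xi_n=0)=1/n$. Then \eqref{A1} and \eqref{A2} hold with $C(k)=1$ and $C_n^{(k)}=1/n$. By the second Borel-Cantelli lemma, almost surely $X_n=0$ for infinitely many $n$. So the semicircle law holds in probability but not almost surely.

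\subsubsection{A large constant block}
Let $L=\lceil n^{3/5}\rceil$. Make $[L]^2$ one color, let the other colors be the sets $\{(i,j),(j,i)\}$, and take $a_n=s_n$. Then $(E2)$ fails, while $N_1\leq L^3+2n$ and $N_3\leq L^3$. Theorem~\ref{thm:weighted} gives the almost sure semicircle law. However, $\|X_n\|\geq L/\sqrt n\geq n^{1/10}$, so the twelfth moment of the ESD is at least $n^{1/5}$. Here the method of moments succeeds only after pruning.

\subsection{Proof of Theorem~\ref{thm:weighted}}
We apply Theorem~\ref{thm:general} with $b_n=n$ and $w_n(i,j)=w(|i-j|/n)$.

\subsubsection{Construction of the pruning}
Put $\eps_n=\sqrt{N_1+N_3}/n$. Then $\eps_n\to0$, and $\eps_n\geq1/n$ because $N_1\geq n$. Under $(E1')$ and $(E3')$ we have $\eps_n=O(n^{-\delta/2})$, so some power of $\eps_n$ is summable. From the support of $w_n$ we remove:
\begin{enumerate}[i)]
\item The diagonal, which has $n$ pairs.
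\item The pairs $(p,q)$ and $(q,p)$, whenever $(p,q)\sim(q,r)$ for some $r\neq p$. These are at most $2N_3\leq2\eps_n^2n^2$ pairs.
\item Every pair whose color has more than $\eps_nn$ elements. The size of the color of $(p,q)$, summed over all $(p,q)$, is at most $nN_1\leq\eps_n^2n^3$. So these are at most $\eps_nn^2$ pairs.
\end{enumerate}
The remaining pairs form a simple graph $G_n$. The three counts give (P1), the second removal gives (P2), and the third gives (P3).

\subsubsection{The limiting moments}
The number $J_n(\pi)$ equals the integral \eqref{eq:Jw} with each $x_u$ in the integrand replaced by $\lceil nx_u\rceil/n$. A Riemann integrable function is continuous outside a null set, and for almost every $x$ none of the numbers $|x_u-x_v|$, $\{u,v\}\in E_\pi$, lies in that set. By dominated convergence, $J_n(\pi)\to J_w(\pi)$. Theorem~\ref{thm:general} now gives both modes of convergence, and shows that $\mu$ is unique, symmetric and compactly supported.

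\subsubsection{When the limit is the semicircle}
For $k=2$ the only tree is a single edge, so $\mom{\mu}{x^2}=\varphi_0$. Let $F(x)=\int_0^xw^2(y)\de y$. Splitting the integral that defines $\varphi(x)$ at $y=x$ gives
\[
\varphi(x)=F(x)+F(1-x).
\]
Hence $\varphi_0=2\int_0^1F(x)\de x=2\int_0^1(1-x)w^2(x)\de x$, which is zero exactly when $w=0$ almost everywhere. Moreover, $\varphi$ is Lipschitz, $\varphi(0)=\int_0^1w^2(x)\de x$, and $\varphi'(x)=w^2(x)-w^2(1-x)$ almost everywhere. So b), c) and d) are equivalent.

By the convergence already proved, a) is equivalent to $\mom{\mu}{x^k}=\varphi_0^{k/2}\,\#\NPP(k)$ for all $k$. Under $(E1')$, $(E3')$ and \eqref{S}, so is its almost sure version. If b) holds, integrating over one leaf at a time gives $J_w(\pi)=\varphi_0^{k/2}$, and a) follows. Conversely, both trees for $k=4$ are paths with two edges, so
\[
\mom{\mu}{x^4}=2\int_0^1\varphi^2(x)\de x=2\varphi_0^2+2\int_0^1(\varphi(x)-\varphi_0)^2\de x.
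\]
If a) holds, the last integral vanishes. Since $\varphi$ is continuous, b) follows.\qed

\appendix
\section{Auxiliary Lemmata}

The following three facts are classical. The first is the enumeration in Wigner's proof of the semicircle law; see \cite[Section 2.1]{AGZ}.

\begin{lemma}
\label{lem:trees}
Consider the closed walks of length $k$ that traverse each edge of some tree exactly twice, up to renaming the vertices. Pairing the two steps along each edge is a bijection from these walks onto $\NPP(k)$. The number $\#\NPP(k)$ is at most $2^k$ and equals the $k$-th moment of the semicircle distribution.
\end{lemma}

\begin{lemma}
\label{lem:HW}
If $X$ and $Y$ are real symmetric $n\times n$ matrices with ESDs $\sigma$ and $\tau$, then $\dBL(\sigma,\tau)^2\leq\frac1n\tr(X-Y)^2$.
\end{lemma}
\begin{proof}
With the eigenvalues in increasing order, $\dBL(\sigma,\tau)\leq\frac1n\sum_i|\lambda_i(X)-\lambda_i(Y)|$. Apply the Cauchy-Schwarz inequality, and then the Hoffman-Wielandt inequality $\sum_i(\lambda_i(X)-\lambda_i(Y))^2\leq\tr(X-Y)^2$ from \cite[Lemma 2.1.19]{AGZ}.
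\end{proof}

\begin{lemma}
\label{lem:moments}
Let $\tau_n$ be random ESDs, and let $m_k$ be real numbers with $|m_k|\leq K^k$. Suppose that $\mom{\tau_n}{x^k}\to m_k$ for every $k$, in probability or almost surely. Then exactly one probability measure $\mu$ has the moments $m_k$, it is supported in $[-K,K]$, and $\tau_n\to\mu$ weakly in the same sense.
\end{lemma}
\begin{proof}
For deterministic $\tau_n$, existence, uniqueness and convergence are the moment convergence theorem under Carleman's condition \cite[Appendix B]{BS}. The support follows from $\mu(|x|\geq K')\leq(K/K')^{2k}\to0$ for $K'>K$. In the almost sure case, apply this on the event where all moments converge. In the other case, a diagonal argument shows that every subsequence has a further subsequence along which all moments converge almost surely. Along it $\dBL(\tau_n,\mu)\to0$ almost surely, which implies convergence in probability of the whole sequence.
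\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ}
G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An Introduction to Random Matrices},
Cambridge University Press, 2010.

\bibitem{BS}
Z.~Bai and J.~W. Silverstein,
\emph{Spectral Analysis of Large Dimensional Random Matrices},
2nd ed., Springer, 2010.

\bibitem{BBvH}
A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel,
\emph{Matrix concentration inequalities and free probability},
Invent. Math. 234 (2023), 419--487.

\bibitem{Cat}
R.~Catalano,
\emph{On weighted random band-matrices with dependences},
arXiv:1605.03349 (2016).

\bibitem{CFK}
R.~Catalano, M.~Fleermann and W.~Kirsch,
\emph{Random band and block matrices with correlated entries},
arXiv:2202.04707 (2022).

\bibitem{Fle}
M.~Fleermann,
\emph{Global and local semicircle laws for random matrices with correlated entries},
PhD thesis, FernUniversit\"at in Hagen, 2019.

\bibitem{FKK}
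M.~Fleermann, W.~Kirsch and T.~Kriecherbauer,
\emph{The almost sure semicircle law for random band matrices with dependent entries},
Stochastic Process. Appl. 131 (2021), 172--200.

\bibitem{HKW}
W.~Hochst\"attler, W.~Kirsch and S.~Warzel,
\emph{Semicircle law for a matrix ensemble with dependent entries},
J. Theoret. Probab. 29 (2016), 1047--1068.

\bibitem{MPK}
S.~A. Molchanov, L.~A. Pastur and A.~M. Khorunzhy,
\emph{Limiting eigenvalue distribution for band random matrices},
Theoret. and Math. Phys. 90 (1992), 108--118.

\bibitem{Pol}
B.~Polaczyk,
\emph{Concentration of the empirical spectral distribution of random matrices with dependent entries},
arXiv:1809.05393 (2018).

\bibitem{SvW}
J.~Sanders and A.~Van Werde,
\emph{Singular value distribution of dense random matrices with block Markovian dependence},
arXiv:2204.13534 (2022).

\bibitem{SSB}
J.~H. Schenker and H.~Schulz-Baldes,
\emph{Semicircle law and freeness for random matrices with symmetries or correlations},
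Math. Res. Lett. 12 (2005), 531--542.

\bibitem{Zhu}
Y.~Zhu,
\emph{A graphon approach to limiting spectral distributions of Wigner-type matrices},
Random Structures Algorithms 56 (2020), 251--279.

\end{thebibliography}
\end{document}
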